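\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\dd}{{\rm d}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\vs}{\vec\sigma}
\newcommand{\vp}{\vec\Pi}
\newcommand{\vS}{\vec\Sigma}
\newcommand{\vY}{\vec Y}
\newcommand{\vQ}{\vec Q}

\title{Global dynamics of Bianchi-I cosmologies\\ in the full causal thermodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bianchi-I spacetimes, diagonal or not, filled with a barotropic fluid whose shear stress obeys the full Israel--Stewart equation. Under mild conditions on the transport coefficients, we prove that every expanding solution with positive entropy isotropizes. For scale-invariant coefficients, we find the necessary and sufficient condition for every \emph{contracting} solution with positive entropy to end in an isotropic singularity. This condition can be met with subluminal propagation speeds for any $0\le p/\rho<1$, which is impossible in the truncated theory. We also give exact anisotropic solutions, and determine the late-time behaviour and the singularities of the truncated model with constant coefficients.
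\end{abstract}

\section{Introduction}

The idea that dissipation could explain the isotropy of the Universe goes back to Misner \cite{misner}. It is put to its hardest test near a singularity, where the shear contributes to the Friedmann equation as the inverse square of the volume and overwhelms any perfect fluid with $p<\rho$. The outcome is a Kasner regime or, with spatial curvature, the oscillations of Belinskii, Khalatnikov and Lifshitz \cite{bkl}. For this reason, models with a contracting phase usually invoke matter with $p>\rho$ \cite{erickson}. First-order shear viscosity is an alternative, for which Ganguly obtained no-hair theorems \cite{ganguly}, but it propagates signals faster than light \cite{quintin}.

The thermodynamics of Israel and Stewart \cite{israel,stewart,hiscock} removes this defect by giving the stress a relaxation time. Most of its cosmological applications use a truncated transport equation. In that setting, Belinskii, Nikomarov and Khalatnikov \cite{bnk} concluded that causality forbids a stable isotropic singularity. Belinski \cite{belinski} later found causal parameters for which the isotropic Big Bang is linearly stable. Bittencourt, Gomes and Klippert \cite{bgk} examined the diagonal Bianchi-I model with constant coefficients. Their exact solutions and fixed-point analysis point to late-time isotropization, and they left the comprehensive analysis open. For the full theory, Shogin and Amundsen \cite{shogin} showed that the expanding Friedmann--Lema\^{\i}tre--Robertson--Walker (FLRW) solution is locally stable among plane-symmetric Bianchi-I models, and used numerical runs to conjecture that it is a global attractor.

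Our aim is to replace these local and numerical statements by global theorems, and to extend them to contraction. For expanding models with positive entropy, theorem \ref{th-exp} proves isotropization with no assumption of smallness, plane symmetry or diagonality, and for nonlinear equations of state. It also shows that Belinski's stable Big Bang does not occur in the full theory.

The main result concerns contraction, where the conclusion of the truncated theory is reversed. Theorems \ref{th-con} and \ref{th-gen} show that a causal fluid with $p<\rho$ can make a collapse isotropic, however close to Kasner it starts, and they give the exact range of parameters in the scale-invariant case. The proof rests on an explicit Lyapunov function. We are not aware of an earlier result of this kind for a causal viscous fluid. Finally, theorem \ref{th-tr} describes the asymptotics of the system of \cite{bgk} itself, for positive coefficients and non-negative energy density.

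The text is arranged as follows. Section \ref{sec-eq} sets up the equations and the variables. Section \ref{sec-ex} contains exact solutions, and section \ref{sec-qual} the global analysis. The appendix deals with non-diagonal metrics. The speed of light and the Einstein constant are set to one, and the cosmological constant satisfies $\Lambda\ge0$.

\section{General Bianchi-I with viscous fluids}\label{sec-eq}

Consider the line element
\begin{equation}\label{metric}
\dd s^2=-\dd t^2+g_{ij}(t)\,\dd x^i\dd x^j ,
\end{equation}
with mean scale factor $a\doteq(\det g_{ij})^{1/6}$ and expansion $\theta\doteq3H\doteq3\dot a/a$. The fluid moves along $\partial_t$ and has no bulk viscosity or heat flux. In a parallel-propagated orthonormal frame, the shear and the anisotropic pressure are symmetric traceless matrices. Extending the notation of \cite{bgk}, we regard them as vectors $\vs,\vp\in\mathbb{R}^5$, with $\vs\cdot\vp\doteq\sigma_{ab}\pi^{ab}$. A letter without its arrow denotes the norm. The Einstein equations are (see the appendix)
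\begin{equation}\label{einstein}
\frac{\theta^2}{3}=\cE+\Lambda,\qquad
\dot\rho=-\theta(\rho+p)-\vs\cdot\vp,\qquad
\dot{\vs}=-\theta\vs+\vp ,
\end{equation}
where $\cE\doteq\rho+\sigma^2/2$, together with
\begin{equation}\label{ray}
\dot\theta=-\tfrac32(\rho+p+\sigma^2),\qquad \dot\cE=-\theta(\rho+p+\sigma^2).
\end{equation}
While $\rho>0$, the expansion cannot vanish, so a solution is either expanding or contracting.

The system is closed by the full Israel--Stewart equation \cite{hiscock,maartens},
\begin{equation}\label{IS}
\tau\dot{\vp}+\vp=-\xi\vs-\frac{\tau}{2}\left[\theta+\frac{\dd}{\dd t}\ln\frac{\tau}{\xi T}\right]\vp ,
\end{equation}
where $\tau$ is the relaxation time, $\xi$ is twice the usual shear viscosity and $T$ is the temperature. The truncated equation, used in \cite{bnk,belinski,bgk}, omits the last term.

We take $p$, $\tau>0$ and $\xi>0$ to be smooth functions of $\rho>0$, with
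\begin{equation}\label{eos}
p(0^+)=0,\qquad 0<\gamma_1\le1+\frac{\dd p}{\dd\rho}\le\gamma_2<2
\end{equation}
for some constants $\gamma_1,\gamma_2$. The equilibrium entropy density $s(\rho)$ and the temperature are fixed by $T\dd s=\dd\rho$ and $Ts=\rho+p$. Thus $s$ increases from $0$ to $\infty$ with $\rho$.

Near equilibrium, transverse and longitudinal signals travel with speeds $c$ and $c_L$ given by \cite{bnk,belinski}
\begin{equation}\label{speeds}
c^2=\frac{\xi}{2\tau(\rho+p)},\qquad c_L^2=\frac{\dd p}{\dd\rho}+\frac43c^2 .
\end{equation}
The last term of (\ref{IS}) does not alter these speeds, since its linearization contains no derivative of the perturbations. As in those references, we call the fluid \emph{causal} if neither speed exceeds one.

It is convenient to measure the stress by
\begin{equation}\label{Ydef}
\vY\doteq\frac{\vp}{2c(\rho+p)} .
\end{equation}
The vector $\vec Z\doteq\sqrt{a^3s}\,\vY$ equals $\sqrt{\tau a^3/(2\xi T)}\,\vp$, so (\ref{IS}) reads $\dot{\vec Z}=-\vec Z/\tau-c\sqrt{a^3s}\,\vs$. The continuity equation gives $\dd\ln(a^3s)/\dd t=-2c\,\vs\cdot\vY$. Hence
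\begin{equation}\label{Ydot}
\dot{\vY}=-\frac{\vY}{\tau}-c\left[\vs-(\vs\cdot\vY)\vY\right],
\end{equation}
an equation free of derivatives of the coefficients. The Israel--Stewart entropy density $S$ and its balance law become
\begin{equation}\label{entropy}
S\doteq s-\frac{\tau\Pi^2}{2\xi T}=s(1-Y^2),\qquad
\frac{\dd}{\dd t}(a^3S)=\frac{2a^3sY^2}{\tau}\ge0 .
\end{equation}
We call a solution \emph{admissible} if $\rho>0$ and $S>0$ at the initial time. By (\ref{entropy}), it then keeps $Y<1$ towards the future.

We now introduce
\begin{equation}
\vS\doteq\frac{\vs}{\sqrt{2\cE}},\qquad
r\doteq\sqrt{\rho/\cE}=\sqrt{1-\Sigma^2},\qquad
\dd N\doteq\sqrt{3\cE}\,\dd t ,
\end{equation}
and the following functions of $\rho$:
\begin{equation}\label{param}
\gamma\doteq1+\frac p\rho,\qquad \delta\doteq1-\frac\gamma2,\qquad
v\doteq\sqrt{\frac23}\,c,\qquad b\doteq\frac{1}{\tau\sqrt{3\rho}} .
\end{equation}
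Note that $\gamma_1\le\gamma\le\gamma_2$. Let $\epsilon\doteq\theta/\sqrt{3\cE}=\pm\sqrt{1+\Lambda/\cE}$, and let a prime denote $\dd/\dd N$. Equations (\ref{einstein}), (\ref{ray}) and (\ref{Ydot}) give
\begin{align}
\vS'&=r^2\big(-\epsilon\delta\,\vS+\gamma v\,\vY\big),\label{sysS}\\
\vY'&=-br\,\vY-v\big[\vS-(\vS\cdot\vY)\vY\big],\label{sysY}\\
\cE'&=-\epsilon\,(\gamma r^2+2\Sigma^2)\,\cE .\label{sysE}
\end{align}
The FLRW models have $\vS=\vY=0$, and the Kasner regime corresponds to $r\to0$. We say that a solution \emph{isotropizes} if $(\vS,\vY)\to0$.

Two consequences will be used repeatedly. The first is
\begin{equation}\label{oneY}
(1-Y^2)'=2brY^2+2v(\vS\cdot\vY)(1-Y^2).
\end{equation}
The second follows from (\ref{oneY}) and $(\vS\wedge\vY)'=(-\epsilon\delta r^2-br+v\vS\cdot\vY)\,\vS\wedge\vY$:
\begin{equation}\label{J}
J'=-\left(\epsilon\delta r^2+\frac{br}{1-Y^2}\right)J,\qquad
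J\doteq\frac{|\vS\wedge\vY|}{\sqrt{1-Y^2}} .
\end{equation}
This is the counterpart, in the full theory, of the first integral found in \cite{bgk}.

We call the fluid \emph{scale-invariant} if $\gamma$, $v$ and $b$ are constant, that is, if $p\propto\rho$, $\xi\propto\rho^{1/2}$ and $\tau\propto\rho^{-1/2}$. This is the family considered in \cite{belinski,shogin}. For $1\le\gamma<2$, such a fluid is causal exactly when
\begin{equation}\label{causal}
v^2\le\delta .
\end{equation}

\section{Exact solutions}\label{sec-ex}

In this section the fluid is scale-invariant, $\Lambda=0$ and the model contracts. Then $\epsilon=-1$, we may take $N=-3\ln a$, and (\ref{sysS})--(\ref{sysY}) form an autonomous system. In terms of
\begin{equation}
\vQ\doteq\delta\,\vS+\gamma v\,\vY ,
\end{equation}
we have $\vS'=r^2\vQ$ and
\[
\vQ'=\delta r^2\vQ-br(\vQ-\delta\vS)-\gamma v^2\vS
+\frac1\gamma\big(\vS\cdot\vQ-\delta\Sigma^2\big)(\vQ-\delta\vS).
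\]
Collecting terms, the system becomes
\begin{equation}\label{osc}
\vS'=r^2\vQ,\qquad r'=-r\,\vS\cdot\vQ,\qquad
\vQ'=-D\,\vQ-\frac G\gamma\,\vS+\frac{\vS\cdot\vQ}{\gamma}\,(\vQ-\delta\vS),
\end{equation}
where
\begin{equation}\label{DG}
D(r)\doteq r(b-\delta r)+\frac\delta\gamma(1-r^2),\qquad
G(r)\doteq\gamma^2v^2-\delta^2(1-r^2)-\gamma\delta b\,r .
\end{equation}
The shear is thus a nonlinear oscillator, with friction $D$ and stiffness proportional to $G$. The zeros of these two functions give solutions with constant $r$. For any such solution, (\ref{ray}) integrates to
\begin{equation}\label{power}
a^3\propto(t_*-t)^{1/(1-\delta r^2)},\qquad
\rho=\frac{r^2}{3(1-\delta r^2)^2(t_*-t)^2},
\end{equation}
where $t_*$ is the time of the singularity.

\subsection{Power-law solutions}\label{sec-pl}

Let $G(r)=0$ with $0<r<1$. Then $\vQ=0$ and any constant $\vS$ with $\Sigma^2=1-r^2$ solve (\ref{osc}). These solutions are admissible, because
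\[
\gamma^2v^2(1-Y^2)=\gamma^2v^2-\delta^2(1-r^2)=\gamma\delta br>0 .
\]
If $\Sigma_i$ are the eigenvalues of $\vS$, the directional scale factors are $l_i\propto a^{1-\sqrt6\,\Sigma_i}$. Apart from FLRW, these are the only fixed points with $r>0$.

\subsection{Solutions with rotating anisotropy}\label{sec-rot}

If $b<\delta$, the quadratic $D$ has exactly one zero $r$ in $(0,1)$, and there $G=\gamma(\gamma v^2-\delta^2r^2)$. Suppose that this value is positive. For any orthonormal pair $\vec e_1,\vec e_2\in\mathbb{R}^5$, set
\begin{equation}
\vS=\sqrt{1-r^2}\,\big(\vec e_1\cos\omega N+\vec e_2\sin\omega N\big),\qquad
\omega^2\doteq r^2(\gamma v^2-\delta^2r^2),
\end{equation}
and $\vQ=\vS'/r^2$. Then $\vS\cdot\vQ=0$ and $\vQ'=-(G/\gamma)\vS$, so (\ref{osc}) holds. From $\gamma^2v^2Y^2=Q^2+\delta^2\Sigma^2$ and $D=0$ we obtain $Y^2=1-b/(\delta r)<1$. In the diagonal case, the scale factors are
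\begin{equation}
l_i=a\,\exp\left[-\frac{2\sqrt{1-r^2}}{3\omega}\cos\left(\omega N+\frac{2\pi(i-1)}{3}\right)\right],\qquad i=1,2,3 .
\end{equation}
The shape of a comoving volume oscillates infinitely often before the singularity, with bounded distortion and without any spatial curvature.

\section{Global qualitative analysis for barotropic fluids}\label{sec-qual}

Earlier qualitative studies of causal shear viscosity \cite{hoogen,hervik,shogin,bgk} proceed mainly by linearization at fixed points, often supplemented by numerical integration. We use monotone functions instead. This method is standard for perfect fluids \cite{wainwright} and has been applied to non-dissipative anisotropic matter in \cite{calogero}. Expansion and contraction must be treated separately, because (\ref{IS}) is not invariant under time reversal.

Below, a subscript $0$ marks initial values, and $C,\kappa$ are positive constants that may depend on the solution.

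\subsection{Expanding models}

\begin{theorem}\label{th-exp}
Every admissible expanding solution exists for all future times, has $a\to\infty$ and $3H^2\to\Lambda$, and satisfies
\begin{equation}\label{sandwich}
a_0^3S_0\le a^3S\le a^3s(\rho)\le a^3s(\cE)\le a_0^3s(\cE_0).
\end{equation}
It isotropizes if either of the following holds:
\begin{itemize}
\item[(i)] $\tau^2(\rho+\Lambda)$ is bounded as $\rho\to0$, in which case $\Sigma^2+Y^2\le Ca^{-\kappa}$;
\item[(ii)] $\Lambda=0$, and $c$ and $1/c$ are bounded as $\rho\to0$, with $\tau$ arbitrary.
\end{itemize}
Whatever the coefficients, no expanding solution other than FLRW isotropizes towards the past.
\end{theorem}

\begin{proof}
From (\ref{ray}) and $\sigma^2=2(\cE-\rho)$,
\begin{equation}\label{upper}
\frac{\dd}{\dd t}\ln\big[a^3s(\cE)\big]
=-\frac{\theta}{\cE+p(\cE)}\int_\rho^{\cE}\left(1-\frac{\dd p}{\dd x}\right)\dd x
\le-\left(1-\frac{\gamma_2}{2}\right)\theta\,\Sigma^2 .
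\end{equation}
Together with (\ref{entropy}), this gives (\ref{sandwich}). It also shows that
\begin{equation}\label{hdef}
h\doteq\ln\frac{s(\cE)}{S}=\int_\rho^{\cE}\frac{\dd x}{x+p(x)}-\ln(1-Y^2)
\end{equation}
obeys
\begin{equation}\label{hdot}
\dot h\le-\left(1-\frac{\gamma_2}{2}\right)\theta\,\Sigma^2-\frac{2Y^2}{\tau}.
\end{equation}
The integral in (\ref{hdef}) lies between $-\gamma_2^{-1}\ln r^2$ and $-\gamma_1^{-1}\ln r^2$. Since $h\le h_0$, both $r$ and $1-Y^2$ stay above $e^{-h_0}$, and
\begin{equation}\label{hequiv}
\tfrac12(\Sigma^2+Y^2)\le h\le C(\Sigma^2+Y^2).
\end{equation}

We have $0<\theta\le\theta_0$ and $-2\theta\le\dot\cE/\cE\le-\gamma_1\theta$. Hence $\rho=r^2\cE$ stays in a compact subset of $(0,\infty)$ on bounded time intervals, and the solution is global. From $\dot\theta\ge-\theta^2$ we get $\int\theta\,\dd t=\infty$, so $a\to\infty$ and $\cE\to0$.

In case (i), $\tau\theta$ is bounded, because $\theta^2=3(\rho/r^2+\Lambda)$. Then (\ref{hdot}) and (\ref{hequiv}) give $\dot h\le-\kappa Hh$, which is the stated decay.

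In case (ii), $\dd N=\theta\,\dd t$, and (\ref{hdot}) shows that $\Sigma^2$ and $brY^2$ are integrable in $N$. As $\vS'$ is bounded, $\Sigma\to0$. Since $h$ converges, the norm $Y$ then has a limit $Y_\infty$. Suppose that $Y_\infty>0$. Then $br$ is integrable, and (\ref{sysY}) gives $\int_n^{n+1}|\vY'|\,\dd N\to0$ as $n\to\infty$. Integrating (\ref{sysS}) over $[n,n+1]$, we find
\[
\big[\vS(n+1)-\vS(n)\big]\cdot\vY(n)\ge\gamma_1(\inf v)\,Y_\infty^2+o(1).
\]
This contradicts $\Sigma\to0$, so $Y_\infty=0$.

Finally, suppose that $(\vS,\vY)\to0$ towards the past. The solution is then admissible at early times, and $h$ is non-negative, non-increasing and has past limit zero. Hence $h\equiv0$.
\end{proof}

Case (i) includes constant $\tau$ and $\xi$. Both cases include the scale-invariant fluids with $\Lambda=0$. This proves, for pure shear viscosity with barotropic temperature and positive entropy, the global attraction conjectured in \cite{shogin}. The last statement of the theorem shows that the stable isotropic Big Bang of \cite{belinski} depends on the truncation.

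Admissibility cannot simply be dropped. For a scale-invariant fluid with $\Lambda=0$, let $\vY$ point along $\vS$, with $\Sigma\ge1/2$ and $Y$ large. Then $\Sigma$ increases and $Y'\ge v(Y^2-1)/2-bY$, so the solution breaks down in finite time.

The theorem also shows that shear viscosity leaves no effective cosmological constant under (\ref{eos}). In the accelerating solution of \cite{bgk}, the pressure is computed from the geometry and is not prescribed. Since $\rho+p=-2\dot H-\sigma^2$, its isotropic limit has $p=-\rho$, and it is this pressure that drives the acceleration.

\subsection{Contracting models}\label{sec-con}

\begin{theorem}\label{th-con}
Consider the admissible contracting solutions for a scale-invariant fluid with $\Lambda=0$.
\begin{itemize}
\item[(a)] All of them isotropize if and only if
\begin{equation}\label{window}
\begin{aligned}
&\gamma^2v^2\ge2\delta^2 &&\text{and}\quad \delta\le b\le\frac{\gamma v^2}{\delta},\qquad\text{or}\\
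&\delta^2<\gamma^2v^2<2\delta^2 &&\text{and}\quad \delta\le b<\frac2\gamma\sqrt{\gamma^2v^2-\delta^2}.
\end{aligned}
\end{equation}
\item[(b)] For any $b\ge\delta$, each of them isotropizes, converges to one of the fixed points of section \ref{sec-pl}, or has $r\to0$. The last case requires $\gamma v\le\delta$.
\item[(c)] For $b<\delta$, none with $\vs\wedge\vp\ne0$ isotropizes.
\end{itemize}
\end{theorem}

We first control the Kasner regime. This step holds for general fluids and any $\Lambda\ge0$.

\begin{lemma}\label{lem}
An admissible contracting solution exists for all $N\ge N_0$. As $N\to\infty$, the time $t$ tends to a finite value, $a\to0$ and $\rho\to\infty$. Suppose in addition that $\gamma$, $v$ and $b$ have finite positive limits as $\rho\to\infty$. If $r\to0$, these limits satisfy $\gamma v\le\delta$.
\end{lemma}

\begin{proof}
Here $\cE$ increases, so $1\le-\epsilon\le|\epsilon_0|$, and (\ref{sysE}) gives $\gamma_1\le\cE'/\cE\le2|\epsilon_0|$. By (\ref{entropy}), $Y<1$ and $s(\rho)\ge S_0a_0^3/a^3\ge S_0$. Thus $\rho$ stays in a compact subset of $(0,\infty)$ on bounded intervals of $N$, and the solution is global in $N$. The exponential growth of $\cE$ makes $\int\dd N/\sqrt{3\cE}$ finite and gives $\epsilon\to-1$. From $(\ln a^3)'=\epsilon$ we get $a\to0$, and then $s(\rho)\to\infty$.

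Now let $r\to0$ and $z\doteq\vS\cdot\vY\in(-1,1)$. Equations (\ref{sysS}) and (\ref{sysY}) give
\[
z'=-v(1-z^2)+o(1).
\]
For each $\eta\in(0,1)$, $z'$ is therefore eventually below a negative constant wherever $|z|\le1-\eta$. So $z$ cannot remain in this strip, and can cross it only downwards. It follows that $z\to1$ or $z\to-1$.

If $z\to1$, then $1-Y^2\to0$. This is impossible, since $1-Y^2$ is positive and, by (\ref{oneY}), eventually increasing. Hence $z\to-1$, and (\ref{sysS}) gives $r'/r\to\gamma v-\delta$. As $r\to0$, this limit cannot be positive.
\end{proof}

\begin{proof}[Proof of theorem \ref{th-con}]
(c) If the solution isotropized, (\ref{J}) would give $J'/J\to\delta-b>0$. This is incompatible with $0<J\to0$.

(b) Equations (\ref{osc}) define a polynomial vector field on the compact set
\[
\cM\doteq\{(r,\vS,\vY)\;|\;r\ge0,\ r^2+\Sigma^2=1,\ Y\le1\},
\]
which is forward invariant by (\ref{oneY}). On $\cM$, consider the continuous function
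\begin{equation}\label{W}
W\doteq r^{2/\gamma}Q^2+U(r),\qquad
U(r)\doteq\frac2\gamma\int_r^1x^{2/\gamma-1}G(x)\,\dd x .
\end{equation}
For $r>0$, equations (\ref{osc}) give
\begin{align*}
\big(r^{2/\gamma}Q^2\big)'&=2r^{2/\gamma}\Big[\vQ\cdot\vQ'-\frac1\gamma(\vS\cdot\vQ)Q^2\Big]
=-2r^{2/\gamma}\Big[DQ^2+\frac G\gamma\,\vS\cdot\vQ+\frac\delta\gamma(\vS\cdot\vQ)^2\Big],\\
\big[U(r)\big]'&=\frac2\gamma\,r^{2/\gamma}\,G\;\vS\cdot\vQ .
\end{align*}
The terms in $G$ cancel, and we are left with
\begin{equation}\label{Wdot}
W'=-2r^{2/\gamma}\Big[D(r)\,Q^2+\frac\delta\gamma(\vS\cdot\vQ)^2\Big].
\end{equation}
For $b\ge\delta$, we have $D>0$ on $[0,1)$ and $D(1)\ge0$. Hence $W$ is non-increasing.

We now apply LaSalle's invariance argument. The set of limit points of the solution as $N\to\infty$ is compact, connected and invariant, and $W$ is constant on it. Along an orbit in this set with $r>0$, equation (\ref{Wdot}) forces $\vQ=0$ wherever $\vS\ne0$. A point with $\vS=0$ and $\vQ\ne0$ is also excluded, because $\vS'=\vQ$ would make both vectors nonzero immediately afterwards. So $\vQ\equiv0$ on that orbit, and (\ref{osc}) gives $G\,\vS=0$.

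On the limit set, $r$ can therefore take only the values $0$, $1$ and the zeros of $G$. By connectedness, $r$ converges to one of them, say $r_\infty$, and $\vQ\to0$ if $r_\infty>0$. If $r_\infty=1$, the solution isotropizes. If $r_\infty=0$, lemma \ref{lem} gives $\gamma v\le\delta$. If $0<r_\infty<1$, equation (\ref{J}) gives $J'\le-r(b-\delta r)J$, so $J$ decays exponentially. The direction $\vS/\Sigma$ moves with speed $\gamma vr^2|\vS\wedge\vY|/\Sigma^2$, which is eventually at most $CJ$. Hence $\vS$ converges, and the solution tends to a single fixed point.

(a) Put $A\doteq\gamma^2v^2-\delta^2$. The inequality $G(r)>0$ is equivalent to
\[
\gamma\delta b<\delta^2r+A/r .
\]
If $A\le0$, it fails for small $r$. If $0<A<\delta^2$, the right-hand side attains its minimum $2\delta\sqrt A$ inside $(0,1)$. If $A\ge\delta^2$, the right-hand side decreases strictly on $(0,1)$ to the value $\gamma^2v^2$. Thus (\ref{window}) says precisely that
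\begin{equation}\label{window2}
b\ge\delta\quad\text{and}\quad G>0\ \text{on}\ (0,1),
\end{equation}
and it implies $\gamma v>\delta$. Sufficiency now follows from (b).

Conversely, $b\ge\delta$ is necessary by (c). If $G$ has a zero in $(0,1)$, section \ref{sec-pl} provides an admissible solution that does not isotropize. It remains to consider $b\ge\delta$ with $G<0$ on all of $(0,1)$. Data with $\vQ=0$ and small $\vS\ne0$ are then admissible and have $W<0$. Since $W$ cannot increase, they do not tend to the FLRW point, where $W=0$.
\end{proof}

Condition (\ref{window}) is compatible with causality for every $1\le\gamma<2$. Indeed, at the causal limit $v^2=\delta$ we have $\gamma^2v^2\ge2\delta^2$, and (\ref{window}) reduces to
\begin{equation}
1-\frac\gamma2\le b\le\gamma .
\end{equation}
The upper bound on $b$ in (\ref{window}) is continuous in $v$. Hence each $b\in[\delta,\gamma)$ is also allowed with strictly subluminal speeds.

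As an example, take radiation with the kinetic-theory value $c^2=1/5$ \cite{dnmr}, for which $c_L^2=3/5$. Every admissible collapse isotropizes if and only if $1/3\le b\le8/15$. In the limiting FLRW regime $b=1/(3\tau|H|)$, so this means
\begin{equation}
\tfrac58\le\tau|H|\le1 .
\end{equation}

The linearization of (\ref{sysS})--(\ref{sysY}) at the FLRW point shows why the truncated theory misses this effect. Its eigenvalues satisfy
\begin{equation}\label{char}
\lambda^2+(b-\delta)\lambda+\gamma v^2-\delta b=0 .
\end{equation}
The last term of (\ref{IS}) equals $-\gamma\tau\theta\vp$ at first order, and omitting it replaces $b$ by $b+\gamma$ in (\ref{char}). The constant term becomes $\gamma(v^2-\delta)-\delta b$, which is negative under (\ref{causal}). The isotropic collapse of a causal fluid is then a saddle, in agreement with \cite{bnk}.

In the full theory, it is a hyperbolic sink whenever $\delta<b<\gamma v^2/\delta$. An isotropizing solution then has $\Sigma+Y\le Ca^\kappa$, and $a^{-2}g_{ij}$ converges to a positive definite matrix at the singularity (see the appendix).

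\subsection{Other fluids and spatial curvature}

Exact scale invariance is not needed. Only the behaviour of the fluid at high density matters.

\begin{theorem}\label{th-gen}
Let $\Lambda\ge0$, and suppose that $\gamma$, $v$ and $b$ tend, as $\rho\to\infty$, to finite limits satisfying (\ref{window}). Then every admissible contracting solution isotropizes. If instead $\limsup_{\rho\to\infty}(b-\delta)<0$, as happens for constant $\tau$, then no admissible contracting solution with $\vs\wedge\vp\ne0$ isotropizes.
\end{theorem}

\begin{proof}
The second statement follows from (\ref{J}) as before, since $\rho\to\infty$. For the first, we use the argument of Markus for asymptotically autonomous systems \cite{markus}. By lemma \ref{lem}, the solution obeys a time-dependent system on $\cM$ whose vector field converges uniformly to that of (\ref{osc}), taken with the limiting constants.

Every orbit of the limit system with $r>0$ tends to the FLRW point. For $Y<1$ this is theorem \ref{th-con}, and points with $Y=1$ move at once into $Y<1$ by (\ref{oneY}). By (\ref{window2}), $W$ is non-negative and vanishes only at the FLRW point.

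Fix $0<\eta<U(0)$. The set $\cU_\eta\doteq\{W\le\eta\}$ is compact and lies in $r>0$. By compactness and the monotonicity of $W$, there is an $L>0$ such that the limit flow carries $\cU_\eta$ into $\cU_{\eta/2}$ in time $L$, without leaving $\cU_\eta$. By continuous dependence, if the true solution is in $\cU_\eta$ at a sufficiently late time, it stays in $\cU_{2\eta}$ during the next interval of length $L$ and ends that interval in $\cU_\eta$. It then stays in $\cU_{2\eta}$ forever.

Since $\gamma v>\delta$ in the limit, lemma \ref{lem} shows that the solution has a limit point with $r>0$. The limit orbit through this point reaches $\cU_{\eta/2}$ in finite time. Hence the true solution does visit $\cU_\eta$ at arbitrarily late times, and $\limsup W\le2\eta$. As $\eta$ is arbitrary, $W\to0$.
\end{proof}

The effect also survives the other customary choice of temperature, the ideal-gas law $T\propto\rho a^3$ \cite{maartens,shogin}. Take $\Lambda=0$ and constant $\gamma,v,b$. The bracket in (\ref{IS}) is then $-2\dot\rho/\rho$, so the term $(\vS\cdot\vY)\vY$ is absent from (\ref{sysY}). In contraction, $\vQ'=-r(b-\delta r)\vQ-(\gamma v^2-\delta br)\vS$, whence
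\begin{equation}
\big[Q^2-2\gamma v^2\ln r+2\delta br\big]'=-2r(b-\delta r)Q^2 .
\end{equation}
The function in brackets has compact sublevel sets in $r>0$. For $\delta\le b\le\gamma v^2/\delta$, the invariance argument of section \ref{sec-con} shows that all contracting solutions with $\rho>0$ isotropize.

Returning to the fluid of theorem \ref{th-con}, let us add spatial curvature. Assume $\gamma>2/3$, condition (\ref{window}) and $\delta<b<\gamma v^2/\delta$. A diagonal Bianchi model of class A has three more variables $n_i$, with $\dot n_i=(2\sigma_i-H)n_i$, where $\sigma_i$ are the eigenvalues of the shear. They enter the Friedmann and shear equations quadratically \cite{wainwright}, and leave (\ref{Ydot}) unchanged.

Use $\dd N=|\theta|\dd t$, $\vS=\sqrt{3/2}\,\vs/|\theta|$ and $\nu_i\doteq n_i/|\theta|$. For $\rho>0$ we obtain a smooth autonomous system, in which (\ref{sysS})--(\ref{sysY}) change only by terms of order $\nu^2$. At the FLRW point $\dot\theta=-\gamma\theta^2/2$, so the new equations linearize to
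\begin{equation}
\nu_i'=-\frac{3\gamma-2}{6}\,\nu_i .
\end{equation}
This point is therefore still a hyperbolic sink. Its basin is open and, by theorem \ref{th-con}, contains every admissible diagonal Bianchi-I state. Consequently, all sufficiently small diagonal class A perturbations of any such state also isotropize. This includes those of types VIII and IX, which thus avoid the oscillatory singularity.

\subsection{The truncated model with constant coefficients}

We finally consider the system of \cite{bgk}, in which (\ref{IS}) is replaced by
\begin{equation}\label{trunc}
\tau\dot{\vp}+\vp=-\xi\vs .
\end{equation}
We take constant $\tau,\xi>0$ and $p=(\gamma-1)\rho$ with constant $0<\gamma<2$. There is no longer an entropy law to keep $\rho$ positive. Equations (\ref{ray}) become
\begin{equation}\label{trunc2}
\dot\theta=-\tfrac32(\gamma\cE+\delta\sigma^2),\qquad
\frac{\dd}{\dd V}(V^\gamma\cE)=-\delta\,V^{\gamma-1}\sigma^2,\qquad V\doteq a^3 .
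\end{equation}

\begin{theorem}\label{th-tr}
Let $\cE>0$ at $t=0$.
\begin{itemize}
\item[(a)] If $\theta_0>0$, then either $\rho$ is negative at some $t\ge0$, or the solution exists for all $t\ge0$, with $\sigma$ and $\Pi$ decaying exponentially and $3H^2\to\Lambda$. In the latter case, $t\theta\to2/\gamma$ if $\Lambda=0$.
\item[(b)] In the time direction in which $a$ decreases, the solution reaches $a=0$ in finite time. The singularity is either of Kasner type, with $\vS$ tending to a unit vector, or of FLRW type, with $\sigma\to0$ and $a^{3\gamma}\rho$ tending to a positive constant. It is of Kasner type whenever $\vs\wedge\vp\ne0$.
\end{itemize}
\end{theorem}

\begin{proof}
Given $\theta(t)$, the equations for $(\vs,\vp)$ are linear. A solution can therefore end only if $\theta$ diverges.

(a) Suppose that $\rho\ge0$ throughout. Then $\sigma^2\le2\cE$, and so $\dot\cE\ge-2\theta\cE$. Hence $\cE$ stays positive, $0<\theta\le\theta_0$, and the solution is global. With $\mu\doteq1+\tau\theta_0/4$, define the positive definite quadratic form
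\[
K\doteq|\vs+\tau\vp|^2+\xi\tau\sigma^2+\mu\,(\tau^2\Pi^2+\xi\tau\sigma^2).
\]
The last bracket is proportional to the monotone quantity found in \cite{bgk}, and the other terms make the decay uniform in $\theta$. Indeed,
\[
\dot K=-2(\theta+\xi+\xi\tau\theta)\sigma^2-2\tau\theta\,\vs\cdot\vp-2\mu\tau(\Pi^2+\xi\theta\sigma^2)
\le-2\xi\sigma^2-2\tau\Pi^2,
\]
where we used $2\tau\theta\sigma\Pi\le2\theta\sigma^2+\theta\tau^2\Pi^2/2$. Thus $\dot K\le-\kappa K$. Also, $\dot\cE\le-\gamma\sqrt3\,\cE^{3/2}$ gives $\cE\to0$. For $\Lambda=0$,
\[
\frac{\dd}{\dd t}\frac1\theta=\frac\gamma2+\frac{3\delta\sigma^2}{2\theta^2}\le1 .
\]
So $1/\theta$ grows at most linearly, $\sigma/\theta\to0$, and this derivative tends to $\gamma/2$.

(b) Let $u=\pm t$ increase in the direction of decreasing $a$. By (\ref{trunc2}), $|\theta|$ increases and
\[
\frac{\dd|\theta|}{\dd u}\ge\kappa\theta^2+\frac32\delta\sigma^2,\qquad \kappa=\frac{3\gamma\cE_0}{2\theta_0^2}.
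\]
Hence $|\theta|$ diverges at a finite $u_*$, with $|\theta|\le1/[\kappa(u_*-u)]$ and $\int_0^u\sigma^2\dd u\le C|\theta|$. Integrating (\ref{trunc}) and using the Cauchy--Schwarz inequality, we find $\Pi\le C(u_*-u)^{-1/2}$, which is integrable. Since $\dd(V\vs)/\dd t=V\vp$, the vector $V\vs$ has a limit $\vec y$. If $V$ stayed away from zero, $\sigma$ would be bounded, and by (\ref{trunc2}) so would $\cE$. Therefore $V\to0$.

If $\vec y\ne0$, integration of (\ref{trunc2}) gives $V^2\cE\to y^2/2$, that is, $\vS\to\vec y/y$.

If $\vec y=0$, the monotonicity of $V$ gives $\sigma\le\int_u^{u_*}\Pi\,\dd u\to0$. Then $\Pi$ is bounded, and (\ref{trunc2}) shows that $V^\gamma\cE$ increases to a finite limit, which is also the limit of $V^\gamma\rho$. In this case the first integral $e^{t/\tau}V\,\vs\wedge\vp$ of \cite{bgk} tends to zero, so $\vs\wedge\vp$ vanishes identically.
\end{proof}

\section{Concluding remarks}

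The term that distinguishes the full Israel--Stewart equation from the truncated one decides whether a singularity can be stably isotropic. With that term, the second law drives expanding models to isotropy and rules out a stable isotropic Big Bang. At the same time, it allows an isotropic collapse to attract all data with positive entropy. Within Bianchi type I, neither $p>\rho$ nor an infinite signal speed is needed to smooth a contracting universe.

The physical scope of this result has two limits. First, causality was imposed through the near-equilibrium speeds (\ref{speeds}). These describe the final stage of every isotropizing collapse considered here, but a transient with large stress is subject to further inequalities \cite{cordeiro}, which we have not checked. Second, condition (\ref{window}) requires a relaxation time comparable with the Hubble time. We have treated (\ref{IS}) as exact in this regime, and we have not proposed a microscopic model with $\tau\propto\rho^{-1/2}$.

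Some mathematical questions also remain. For $b<\delta$ we have not determined the attractors, although the rotating solutions of section \ref{sec-rot} are natural candidates. Our result on spatial curvature covers only a neighbourhood of the Bianchi-I data. Bulk viscosity, tilt and inhomogeneities have not been considered.

\appendix
\section{Non-diagonal Bianchi-I geometries}

Let $g$ be the matrix $g_{ij}$ in (\ref{metric}), and let $k\doteq\frac12g^{-1}\dot g$, so that ${\rm tr}\,k=\theta$. The relevant components of the Einstein and Ricci tensors are
\[
G_{00}=\tfrac12(\theta^2-{\rm tr}\,k^2),\qquad G_{0i}=0,\qquad R^i{}_j=(\dot k+\theta k)^i{}_j .
\]
Choose a matrix $F$ with $F^TF=g$ initially, and evolve it by $\dot F=Fk$. Both $F^TF$ and $g$ solve $\dot X=k^TX+Xk$, so they agree at all times. The rows of $F$ thus form an orthonormal coframe. It is parallel along $\partial_t$ because $\Gamma^i_{0j}=k^i{}_j$. Covariant derivatives along the flow are therefore ordinary derivatives of frame components, as used in (\ref{IS}).

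In this frame, $FkF^{-1}=H\,\mathbb{I}+\hat\sigma$, where $\hat\sigma$ is the matrix of $\vs$. The time derivative of $FkF^{-1}$ is $F\dot kF^{-1}$. The $00$ equation and the traceless part of the $ij$ equations then give the first and third equations in (\ref{einstein}), and energy conservation gives the second.

The metric is recovered from
\begin{equation}\label{frame}
(F/a)'=\sqrt{2/3}\;\hat\Sigma\,(F/a),
\end{equation}
where $\hat\Sigma$ is the matrix of $\vS$. If $\int\Sigma\,\dd N<\infty$, then $F/a$ converges. Its determinant is constant, so $a^{-2}g$ has a positive definite limit, as claimed in section \ref{sec-con}.

It was shown in \cite{bgk}, by an example, that Bianchi-I metrics need not be diagonalizable. For the fluids considered here there is a simple criterion: \emph{the metric can be made diagonal by a constant linear change of the $x^i$ if and only if the matrices of $\vs$ and $\vp$ commute at one instant.} If the metric is diagonal, both matrices are diagonal by the field equations, and hence they commute. Conversely, along a given solution $(\vs,\vp)$ obeys a linear system with scalar coefficients, so both vectors stay in the span of their initial values. If these values commute, a constant rotation of the frame makes $\hat\sigma$ diagonal at all times. By (\ref{frame}), $F(t)F(t_0)^{-1}$ is then diagonal, and so is the metric in the coordinates $F(t_0)x$. Generic solutions are therefore not of the diagonal form, and theorems \ref{th-exp}--\ref{th-tr} cover them as well.

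\begin{thebibliography}{99}
\bibitem{misner} Misner C W 1968 \emph{Astrophys. J.} {\bf 151} 431
\bibitem{bkl} Belinskii V A, Khalatnikov I M and Lifshitz E M 1970 \emph{Adv. Phys.} {\bf 19} 525
\bibitem{erickson} Erickson J K, Wesley D H, Steinhardt P J and Turok N 2004 \emph{Phys. Rev.} D {\bf 69} 063514
\bibitem{ganguly} Ganguly C 2020 Cosmic no-hair theorems for viscous contracting Universes, arXiv:2008.02286
\bibitem{quintin} Ganguly C and Quintin J 2021 Microphysical manifestations of viscosity and consequences for anisotropies in the very early universe, arXiv:2109.11701
\bibitem{israel} Israel W 1976 \emph{Ann. Phys.} {\bf 100} 310
\bibitem{stewart} Israel W and Stewart J M 1979 \emph{Ann. Phys.} {\bf 118} 341
\bibitem{hiscock} Hiscock W A and Lindblom L 1983 \emph{Ann. Phys.} {\bf 151} 466
\bibitem{bnk} Belinskii V A, Nikomarov E S and Khalatnikov I M 1979 \emph{Zh. Eksp. Teor. Fiz.} {\bf 77} 417
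\bibitem{belinski} Belinski V A 2013 On the stabilization of the Friedmann Big Bang by the shear stresses, arXiv:1310.5112
\bibitem{bgk} Bittencourt E, Gomes L G and Klippert R 2016 Bianchi-I cosmology from causal thermodynamics, arXiv:1610.00020
\bibitem{shogin} Shogin D and Amundsen P A 2015 Local equilibrium solutions in simple anisotropic cosmological models, as described by relativistic fluid dynamics, arXiv:1504.03472
\bibitem{maartens} Maartens R 1996 Causal thermodynamics in relativity, arXiv:astro-ph/9609119
\bibitem{hoogen} van den Hoogen R J and Coley A A 1995 \emph{Class. Quantum Grav.} {\bf 12} 2335
\bibitem{hervik} Shogin D, Amundsen P A and Hervik S 2015 \emph{Class. Quantum Grav.} {\bf 32} 195012
\bibitem{wainwright} Wainwright J and Ellis G F R (eds) 1997 \emph{Dynamical Systems in Cosmology} (Cambridge: Cambridge University Press)
\bibitem{calogero} Calogero S and Heinzle J M 2008 Dynamics of Bianchi type I solutions of the Einstein equations with anisotropic matter, arXiv:0809.1008
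\bibitem{dnmr} Denicol G S, Niemi H, Moln\'ar E and Rischke D H 2012 \emph{Phys. Rev.} D {\bf 85} 114047
\bibitem{markus} Markus L 1956 Asymptotically autonomous differential systems, in \emph{Contributions to the Theory of Nonlinear Oscillations} vol III (Princeton: Princeton University Press) p 17
\bibitem{cordeiro} Cordeiro I, Speranza E, Bemfica F S, Disconzi M M and Noronha J 2026 Nonlinear causality and strong hyperbolicity of Einstein--Israel--Stewart theories of transient relativistic fluid dynamics, arXiv:2607.05639
\end{thebibliography}

\end{document}
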